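# A short proof of Baaj–Skandalis duality for measured quantum groupoids on a finite basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crespo proved that, for a regular measured quantum groupoid on a finite basis, the two descent maps in equivariant KK-theory are inverse to each other up to Morita equivalence. We give a short proof. Descent follows from one commutator identity, and the duality from a second one. The proof uses neither Kasparov's technical theorem nor the existence or associativity of the general Kasparov product.

## 1. Introduction

Let $\mathcal G$ be a regular measured quantum groupoid on a finite basis, with dual $\widehat{\mathcal G}$, and let $A$ be a $\mathcal G$-C\*-algebra. Takesaki–Takai duality identifies $(A\rtimes\mathcal G)\rtimes\widehat{\mathcal G}$ with an algebra $D_A$, and there is an equivariant $D_A$–$A$ imprimitivity bimodule $X_A$ (see §2.4). Write $\mathfrak b_A$ and $\mathfrak a_A$ for the classes of $(X_A,0)$ and $(X_A^*,0)$.

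**Theorem.** *Let $A$ and $B$ be $\mathcal G$-C\*-algebras.*

1. *The assignment $(E,F)\mapsto(E\rtimes\mathcal G,F\otimes1)$ defines a homomorphism*
$$J_{\mathcal G}:KK_{\mathcal G}(A,B)\to KK_{\widehat{\mathcal G}}(A\rtimes\mathcal G,B\rtimes\mathcal G).$$
2. *If $A$ is σ-unital, then $J_{\mathcal G}$ is an isomorphism, and for all $x\in KK_{\mathcal G}(A,B)$,*
$$J_{\widehat{\mathcal G}}J_{\mathcal G}(x)=\mathfrak b_A\otimes_Ax\otimes_B\mathfrak a_B\quad\text{in }KK_{\mathcal G}(D_A,D_B).$$
3. *$J_{\mathcal G}$ preserves Kasparov products, and sends the class of an equivariant homomorphism $\gamma$ to that of $\gamma\rtimes\mathcal G$.*

*The same holds with $\mathcal G$ and $\widehat{\mathcal G}$ exchanged.*

Part 2 is the main theorem of Crespo [Cr, §6.4], with its corollary. Parts 1 and 3 are the descent theorem proved there. In §4 we construct the two products in part 2 directly, for σ-unital $A$ and arbitrary $B$. They agree with the products of [Cr] whenever those are defined.

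**Previous work.** Descent for groups is due to Kasparov [Ka]. The duality is due to Baaj and Skandalis, for groups [BS1, §6] and regular quantum groups [BS2, 7.7(b)]. Vergnioux [Ve] constructed descent for all locally compact quantum groups, and Masters and Rennie [MR] treat unbounded cycles. Analogous dualities hold in E-theory [Po] and for tensor category actions [AKK].

For quantum groupoids, the only proof I know is Crespo's, which follows [BS1] and [Ve]. It proves an equivariant technical theorem, constructs the Kasparov product, and uses the product to make cycles nondegenerate and to invert Morita equivalences. To obtain descent, it replaces a cycle by one over $D_A$ with an invariant operator, descends that cycle, and transfers the compactness conditions back to $A\rtimes\mathcal G$.

**What is new.** The contribution is the proof, which removes both long parts of this argument.

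- Descent is proved directly, by slicing identity (8) below. This step uses no biduality, regularity or nondegeneracy.
- Morita invariance follows from the observation that the elements on which the cycle conditions hold form an ideal (Lemma 3). This replaces the technical theorem and the construction of the product.

Several ideas are borrowed. Slicing the covariance relation is the usual way to show that a crossed product is an algebra [BS2, §7]; we apply it to the Fredholm operator. Connections and their $2\times2$ matrix description come from [CS, Sk]. The rotation in Proposition 4 is Meyer's [Me, Lemma 3.3], and the connection in §5 is that of [BS1]. Both also appear in [Cr].

The quoted results are the structure theory in §§2.1–2.4, which is needed to state the theorem and involves no KK-theory, and the existence of non-equivariant connections. No result proved in [Cr] is used.

## 2. Background

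We write $[Y]$ for the closed linear span of $Y$. Algebras and modules are $\mathbb Z/2$-graded, structure maps are even, and commutators are graded. The objects attached to $\mathcal G$ are trivially graded. Recall that a Hilbert module $E$ is countably generated if and only if $\mathcal K(E)$ is σ-unital.

### 2.1. The groupoid ([DC, §11], [BC, §2])

Let $N=\bigoplus_l M_{n_l}(\mathbb C)$ be the basis, with matrix units $e^l_{ij}$. The groupoid provides:

- a separable Hilbert space $H$ and a unitary $U$ on it;
- separable nondegenerate C\*-algebras $S,\widehat S\subset\mathcal B(H)$, with coproducts $\Delta,\widehat\Delta$;
- unital homomorphisms $\alpha:N\to M(S)$, $\beta:N^{\rm o}\to M(S)$ and $\widehat\alpha:N\to M(\widehat S)$;
- a partial isometry $V\in M(\widehat S\otimes S)$.

Put $\mathbb K=\mathcal K(H)$ and $R(s)=UsU^*$ for $s\in S$. We have $\widehat S=[(\mathrm{id}\otimes\omega)(V):\omega\in\mathcal B(H)_*]$ and
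$$\alpha(N)\subset\widehat S',\qquad \widehat\alpha(N)\subset S',\qquad \Delta(s)V=V(s\otimes1).\tag{1}$$
The last relation holds because $\Delta(s)=V(s\otimes1)V^*$ and $V^*V\in\widehat\alpha(N)\otimes\beta(N^{\rm o})$.

The dual $\widehat{\mathcal G}$ is again a regular measured quantum groupoid on a finite basis, and $\operatorname{Ad}U$ identifies its dual with $\mathcal G$. So everything said about $\mathcal G$ applies to $\widehat{\mathcal G}$, and the last sentence of the theorem needs no separate proof.

### 2.2. Actions ([BC, §3.1])

A $\mathcal G$-algebra is a C\*-algebra $A$ with a unital homomorphism $\beta_A:N^{\rm o}\to M(A)$ and an injective coassociative homomorphism $\delta:A\to M(A\otimes S)$. The map $\delta$ is required to extend strictly continuously to $M(A)$, with
$$q:=\delta(1)=\sum_{l,i,j}n_l^{-1}\beta_A\big((e^l_{ij})^{\rm o}\big)\otimes\alpha(e^l_{ji}),\qquad \delta(\beta_A(n))=q(1\otimes\beta(n)),$$
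and to satisfy
$$[(1\otimes S)\delta(A)]=(A\otimes S)q.\tag{2}$$
A multiplier $m$ is *invariant* if it commutes with $\beta_A$ and $\delta(m)=(m\otimes1)q$.

Let $\gamma:A\to M(K)$ be a possibly degenerate homomorphism and $C$ a C\*-algebra. Then $\gamma\otimes\mathrm{id}$ extends to those multipliers of $A\otimes C$ that multiply $1\otimes C$ into $A\otimes C$ on both sides. The extension is injective if $\gamma$ is [BS1, §1]. If $K$ is a $\mathcal G$-algebra, $\gamma$ is *equivariant* when $\delta\gamma=(\gamma\otimes\mathrm{id})\delta$ and $\gamma(\beta_A(n)a)=\beta_K(n)\gamma(a)$. We usually omit $\gamma$ from the notation.

### 2.3. Hilbert modules ([C, §§6–7])

An equivariant Hilbert $B$-module $E$ is given by a $\mathcal G$-algebra structure on the linking algebra
$$\Lambda(E)=\mathcal K(E\oplus B)=\begin{pmatrix}\mathcal K(E)&E\\E^*&B\end{pmatrix}$$
that extends the structure of $B$ and makes the two corner projections invariant. In particular $\mathcal K(E)$ is a $\mathcal G$-algebra. We write $\beta_E$ for $\beta_{\mathcal K(E)}$. Direct sums of equivariant modules are equivariant.

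Let $X$ be an equivariant Hilbert $A$-module and $A\to\mathcal L(E)$ an equivariant representation. Then $X\otimes_AE$ is equivariant, with $\delta(\eta\otimes\xi)=\delta(\eta)\cdot\delta(\xi)$ and basis action $\beta_X\otimes1$. Put $T_\eta\xi=\eta\otimes\xi$. These formulas say that the representation
$$\Lambda(X)\to\mathcal L\big((X\otimes_AE)\oplus E\big),\qquad
\begin{pmatrix}k&\eta\\ \eta'^*&a\end{pmatrix}\mapsto\begin{pmatrix}k\otimes1&T_\eta\\T_{\eta'}^*&a\end{pmatrix}\tag{3}$$
is equivariant.

If $X$ is an equivariant $D$–$A$ imprimitivity bimodule, multiplication in $\Lambda(X)$ gives equivariant isomorphisms $X^*\otimes_DX\cong A$ and $X\otimes_AX^*\cong D$.

### 2.4. Crossed products of algebras ([BC, §§3.2–3.3], [C, §7])

Let $\pi$ denote $\delta$ viewed as a representation of $M(A)$ on $A\otimes H$, and put $\theta(y)=q(1\otimes y)$ for $y\in M(\widehat S)$. The crossed product
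$$A\rtimes\mathcal G=[\pi(A)\theta(\widehat S)]=[\theta(\widehat S)\pi(A)]$$
is a $\widehat{\mathcal G}$-algebra. Its basis action is $\theta\circ\widehat\alpha$, and its coaction is
$$\pi(a)\theta(y)\mapsto(\pi(a)\otimes1)(\theta\otimes\mathrm{id})\widehat\Delta(y).\tag{4}$$
By (1) and (4), every element of $\pi(M(A))$ is invariant. We write $\widehat\pi,\widehat\theta$ for the corresponding maps for $\widehat{\mathcal G}$.

Put $\pi_R=(\mathrm{id}\otimes R)\delta$ and $r=\pi_R(1)$, and let
$$D_A=r(A\otimes\mathbb K)r,\qquad X_A=r(A\otimes H).$$
Then $X_A$ is a full equivariant Hilbert $A$-module, with basis action $1\otimes\beta$ and coaction
$$\delta\big(r(a\otimes\zeta)\big)=V_{23}\,\delta(a)_{13}(1\otimes\zeta\otimes1).\tag{5}$$
This makes $D_A=\mathcal K(X_A)$ a $\mathcal G$-algebra. Takesaki–Takai duality is the equivariant isomorphism $(A\rtimes\mathcal G)\rtimes\widehat{\mathcal G}\to D_A$ given by
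$$\widehat\pi\big(\pi(a)\theta(y)\big)\widehat\theta(s)\mapsto\pi_R(a)(1\otimes UyU^*s).\tag{6}$$

### 2.5. Cycles

Let $E$ be a countably generated equivariant Hilbert $B$-module with an equivariant representation of $A$, and put $K=\mathcal K(E)$. For $F\in\mathcal L(E)$ commuting with $\beta_E$, put
$$Z(F)=\delta(F)-(F\otimes1)q\in M(K\otimes S).$$
The pair $(E,F)$ is an *$(A,B)$-cycle* if $F$ is odd, commutes with $\beta_E$, and
$$[F,A],\ A(F^2-1),\ A(F-F^*)\subset K,\qquad (A\otimes S)Z(F)\subset K\otimes S.$$
As in [Cr], $KK_{\mathcal G}(A,B)$ is the group of cycles modulo homotopy, a homotopy being an $(A,B[0,1])$-cycle.

Since $q$ commutes with $F\otimes1$, we have $qZ(F)=Z(F)$. By (2), the last cycle condition is therefore equivalent to
$$(1\otimes S)\delta(A)Z(F)\subset K\otimes S.\tag{7}$$

Call $T\in\mathcal L(E)$ a *perturbation* if it is odd, commutes with $\beta_E$, and $AT+TA\subset K$. In that case
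$$(1\otimes s)\delta(a)Z(T)=(1\otimes s)\delta(aT)-(1\otimes s)\delta(a)(T\otimes1)\in K\otimes S$$
by (2). So the operators $F+\tau T$, for $\tau\in[0,1]$, give a homotopy of cycles. In particular we may always assume $F=F^*$.

## 3. Descent

By definition, $E\rtimes\mathcal G=E\otimes_\pi(B\rtimes\mathcal G)$.

**Lemma 1.**

(a) *An equivariant $\gamma:A\to M(K)$ induces an equivariant homomorphism $\gamma\rtimes\mathcal G:A\rtimes\mathcal G\to M(K\rtimes\mathcal G)$ with $\pi(a)\theta(y)\mapsto\pi(\gamma(a))\theta(y)$. It is injective if $\gamma$ is.*

(b) *If $A$ is σ-unital, so is $A\rtimes\mathcal G$.*

(c) *$\Lambda(E)\rtimes\mathcal G=\Lambda(E\rtimes\mathcal G)$. Thus $E\rtimes\mathcal G$ is $\widehat{\mathcal G}$-equivariant, $\mathcal K(E\rtimes\mathcal G)=\mathcal K(E)\rtimes\mathcal G$, and $F\otimes1$ corresponds to $\pi(F)$.*

*Proof.* (a) By (2) and $[S\mathbb K]=\mathbb K$, the element $\pi(a)\theta(y)=\pi(a)(1\otimes y)$ multiplies $1\otimes\mathbb K$ into $A\otimes\mathbb K$ on both sides. So $\gamma\otimes\mathrm{id}$ is defined on $A\rtimes\mathcal G$, and it is the required map. Equivariance is read off from (4).

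(b) Let $h\in A$ and $k\in\widehat S$ be strictly positive, and put $C=A\rtimes\mathcal G$. Then $[\pi(h)C]=C=[\theta(k)C]$. Hence $c=\pi(h)\theta(k)\in C$ satisfies $[cC]=C$, and $cc^*$ is strictly positive.

(c) Put $K=\mathcal K(E)$. For a corner projection $e$, the invariant projection $\pi(e)=(e\otimes1)q$ commutes with $\theta(\widehat S)$. So, by (a), the diagonal corners of $\Lambda(E)\rtimes\mathcal G$ are $K\rtimes\mathcal G$ and $B\rtimes\mathcal G$. The upper right corner is
$$P=[\pi(E)\theta(\widehat S)]=[\theta(\widehat S)\pi(E)].$$
The map $\xi\otimes b\mapsto\pi(\xi)b$ preserves inner products, maps $E\rtimes\mathcal G$ onto $P$, and turns $F\otimes1$ into $\pi(F)$. Finally, $[PP^*]=[\theta(\widehat S)\pi(K)\theta(\widehat S)]=K\rtimes\mathcal G$. ∎

**Proposition 2.** *If $(E,F)$ is an $(A,B)$-cycle, then $(E\rtimes\mathcal G,\pi(F))$ is a $\widehat{\mathcal G}$-equivariant $(A\rtimes\mathcal G,B\rtimes\mathcal G)$-cycle.*

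*Proof.* Put $K=\mathcal K(E)$. By Lemma 1, $E\rtimes\mathcal G$ is countably generated and $A\rtimes\mathcal G$ acts equivariantly on it. The operator $\pi(F)$ is invariant, so it satisfies both equivariance conditions. The elements
$$\theta(y)\pi\big(a(F^2-1)\big)\quad\text{and}\quad\theta(y)\pi\big(a(F-F^*)\big)$$
lie in $K\rtimes\mathcal G$. Moreover,
$$[\pi(F),\pi(a)\theta(y)]=\pi([F,a])\theta(y)\pm\pi(a)[\theta(y),\pi(F)].$$
So it remains to show that $\pi(a)[\theta(y),\pi(F)]\in K\rtimes\mathcal G$.

We work in $M(K\otimes\mathbb K\otimes S)$. By (1) and coassociativity,
$$V_{23}(\pi(m)\otimes1)=(\pi\otimes\mathrm{id})(\delta(m))\,V_{23}\qquad(m\in M(K)).$$
Since $\alpha(N)\subset\widehat S'$, the operator $V_{23}$ commutes with $\pi(1)\otimes1$. The case $m=1$ therefore gives
$$(\pi(F)\otimes1)V_{23}=(\pi(F)\otimes1)V_{23}(\pi(1)\otimes1)=(\pi\otimes\mathrm{id})\big((F\otimes1)q\big)V_{23}.$$
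Subtracting this from the case $m=F$, we obtain
$$[V_{23},\,\pi(F)\otimes1]=(\pi\otimes\mathrm{id})\big(Z(F)\big)\,V_{23}.\tag{8}$$

Fix $\omega\in\mathcal B(H)_*$. For $s\in S$ and $w\in M(K\otimes S)$, put
$$y_s=(\mathrm{id}\otimes\omega)\big((1\otimes s)V\big)\in\widehat S,\qquad \Psi(w)=(\mathrm{id}\otimes\mathrm{id}\otimes\omega)\big((\pi\otimes\mathrm{id})(w)V_{23}\big).$$
The map $\Psi$ is bounded and $\Psi(k\otimes s)=\pi(k)\theta(y_s)$. Hence $\Psi(K\otimes S)\subset K\rtimes\mathcal G$. Multiply (8) on the left by $\pi(a)\otimes s$ and apply $\omega$ to the third leg. This gives
$$\pi(a)[\theta(y_s),\pi(F)]=\Psi\big((a\otimes s)Z(F)\big)\in K\rtimes\mathcal G.$$
As $s$ and $\omega$ vary, the $y_s$ span a dense subspace of $\widehat S$, because $S$ is nondegenerate on $H$. ∎

The construction respects unitary equivalence and direct sums. It also respects homotopy. Indeed, $B[0,1]\rtimes\mathcal G=(B\rtimes\mathcal G)[0,1]$, and Lemma 1, applied to the evaluation maps $\Lambda(E)\to\Lambda(E_\tau)$, shows that descent commutes with evaluation. This proves part 1 of the theorem.

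## 4. Morita invariance

**Lemma 3.** *Let $L\to M(K)$ be equivariant. Let $F\in M(K)$ be odd, commute with $\beta_K$, and satisfy $[F,L]\subset K$. Then*
$$I=\{\,l\in L:\ l(F^2-1),\ l(F-F^*)\in K,\quad(1\otimes S)\delta(l)Z(F)\subset K\otimes S\,\}$$
*is a closed two-sided ideal of $L$.*

*Proof.* It is a closed subspace, and it is a left ideal because $(1\otimes S)\delta(L)\subset[(L\otimes1)(1\otimes S)]$.

Let $l\in I$ and let $m\in L$ be homogeneous. The first two conditions pass to $lm$ because $[F,m]$ and $[F^*,m]$ lie in $K$. For the third, (2) gives, for $t\in S$,
$$(1\otimes t)[\delta(m),Z(F)]=(1\otimes t)\delta([m,F])-[(1\otimes t)\delta(m),F\otimes1]\in K\otimes S.$$
Hence $w[\delta(m),Z(F)]\in K\otimes S$ for every $w\in L\otimes S$. Take $w=(1\otimes s)\delta(l)$. Then, modulo $K\otimes S$,
$$(1\otimes s)\delta(lm)Z(F)\equiv\pm\,wZ(F)\delta(m)\equiv0.\qquad∎$$

Let $(E,F)$ be an $(A,B)$-cycle and $X$ a countably generated equivariant Hilbert $A$-module. By a *connection* for $F$ we mean an odd operator $F'\in\mathcal L(X\otimes_AE)$ that commutes with the basis action and for which
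$$F'T_\eta-(-1)^{\partial\eta}T_\eta F\quad\text{and}\quad FT_\eta^*-(-1)^{\partial\eta}T_\eta^*F'$$
are compact for all homogeneous $\eta\in X$. The compactness condition says that $F'\oplus F$ has compact commutators with $\Lambda(X)$ in the representation (3).

Connections exist. Without the requirement on the basis action, this is [CS, Prop. A.2]: embed $X$ as a summand of a standard module over the unitization of $A$, and compress $1\otimes F$. Now average $F'\oplus F$ under conjugation by the compact unitary group of $N^{\rm o}$. These unitaries fix $F$ and normalize the image of $\Lambda(X)$, so the commutators remain compact.

Apply Lemma 3 to $L=\Lambda(X)$ and $F'\oplus F$. The ideal $I$ contains the corner $A$, which generates $\Lambda(X)$ as an ideal. In view of (7),
$$\big((X\otimes_AE)\oplus E,\ F'\oplus F\big)\ \text{ is a }(\Lambda(X),B)\text{-cycle.}\tag{9}$$

**Proposition 4.** *Let $X$ be an equivariant $D$–$A$ imprimitivity bimodule, with $A$ and $D$ σ-unital. Then $(E,F)\mapsto(X\otimes_AE,F')$ defines an isomorphism*
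$$X_\#:KK_{\mathcal G}(A,B)\to KK_{\mathcal G}(D,B).$$
*Moreover $A_\#=\mathrm{id}$. In particular, every class has a representative with $[AE]=E$.*

*Proof.* The modules $X$ and $X^*$ are countably generated. The upper corner of (9) shows that $(X\otimes_AE,F')$ is a $(D,B)$-cycle. Two connections differ by a perturbation, since $D$ acts by limits of sums of operators $T_\eta T_{\eta'}^*$. A connection for a homotopy evaluates to connections at the endpoints. So $X_\#$ is well defined, and it is clearly additive.

For $X=A$, (9) is an $(M_2(A),B)$-cycle. Pull it back along the equivariant maps $a\mapsto p_\tau\otimes a$, where $p_\tau$ is a path of projections from $e_{11}$ to $e_{22}$ in $M_2(\mathbb C)$. This is a homotopy from $(A\otimes_AE,F')$ to $(E,F)$, up to summands on which $A$ acts by zero. Such summands are null-homotopic. Hence $A_\#=\mathrm{id}$, and likewise $D_\#=\mathrm{id}$.

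Finally, $T_{\eta'\otimes\eta}=T_{\eta'}T_\eta$, so a connection for $F'$ is a connection for $F$. Therefore
$$(X^*)_\#X_\#=(X^*\otimes_DX)_\#=\mathrm{id},\qquad X_\#(X^*)_\#=(X\otimes_AX^*)_\#=\mathrm{id}.\qquad∎$$

The second variable needs no countability hypothesis. For an equivariant $B$–$B'$ imprimitivity bimodule $Y$, the map $k\mapsto k\otimes1$ is an equivariant isomorphism $\mathcal K(E)\to\mathcal K(E\otimes_BY)$. Hence
$$(E,F)\mapsto(E\otimes_BY,F\otimes1)\tag{10}$$
takes cycles to cycles. Using $Y[0,1]$, it takes homotopies to homotopies. The induced map on $KK_{\mathcal G}$ is an isomorphism, with inverse given by $Y^*$. It commutes with $X_\#$, because $F'\otimes1$ is a connection for $F\otimes1$.

**These maps are the Kasparov products.** By definition ([Sk], [Cr, §6.3]), a cycle $(E_1\otimes E_2,F)$ represents the product of $(E_1,F_1)$ and $(E_2,F_2)$ if $F$ is a connection for $F_2$ and
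$$a[F_1\otimes1,F]a^*\ge0\quad\text{modulo compact operators, for all }a\in A.\tag{11}$$
For $X_\#$ we have $F_1=0$, so (11) is trivial. In (10), all the operators $T_\xi$ are compact, so $F\otimes1$ is a connection for $0$. Condition (11) holds because $a[F,F]a^*\equiv2aa^*$.

Accordingly, $\mathfrak b_A\otimes_A-$ is the map $(X_A)_\#$. The maps $-\otimes_{D_B}\mathfrak b_B$ and $-\otimes_B\mathfrak a_B$ are the mutually inverse maps (10) for $Y=X_B$ and $Y=X_B^*$.

## 5. Duality

We prove part 2 of the theorem. Let $A$ be σ-unital. Then $D_A$ is σ-unital by Lemma 1(b), so Proposition 4 applies to $X_A$. Represent $x$ by a cycle $(E,F)$ with $[AE]=E$ and $F=F^*$. Let $\gamma$ be the representation of $A$, and put $K=\mathcal K(E)$ and $\Lambda=\Lambda(E)$.

**The module.** Apply Lemma 1 twice, and then the isomorphism (6) for $\Lambda$. This shows that $J_{\widehat{\mathcal G}}J_{\mathcal G}(x)$ is represented by the corner
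$$D_E=r(E\otimes\mathbb K)r\subset D_\Lambda,$$
with $D_A$ acting by $\gamma\otimes\mathrm{id}$ and with operator $\pi_R(F)$.

Let $X_E=r(E\otimes H)\subset X_\Lambda$, with the action (5) inherited from $X_\Lambda$. There are unitaries of $D_A$–$B$ bimodules
$$D_E\otimes_{D_B}X_B\to X_E,\qquad d\otimes\eta\mapsto d\eta,$$
$$X_A\otimes_AE\to X_E,\qquad r(a\otimes\zeta)\otimes\xi\mapsto r(a\xi\otimes\zeta).$$
The first preserves inner products. It is onto because $[D_ED_E^*]=D_K=\mathcal K(X_E)$ and $D_E^*X_E\subset X_B$. The second is the restriction of $(A\otimes H)\otimes_AE\cong E\otimes H$ to the range of $r$.

The first map is equivariant because $D_\Lambda$ acts equivariantly on $X_\Lambda$. The second is equivariant by (5) and $\delta(a\xi)=\delta(a)\delta(\xi)$. Consequently $J_{\widehat{\mathcal G}}J_{\mathcal G}(x)\otimes_{D_B}\mathfrak b_B$ is represented by the cycle $(X_A\otimes_AE,\pi_R(F))$.

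**The operator.** We check that $\pi_R(F)$ is a connection for $F$. It commutes with the basis action, since it is the operator of a cycle. The vectors $\eta=r(a\otimes R(s)\zeta)$, with $a\in A$ homogeneous, $s\in S$ and $\zeta\in H$, span a dense subspace of $X_A$. Write $1\otimes\zeta$ for the map $E\to E\otimes H$, $\xi\mapsto\xi\otimes\zeta$. Then $T_\eta=(\mathrm{id}\otimes R)\big(q(a\otimes s)\big)(1\otimes\zeta)$, and so
$$\pi_R(F)T_\eta-(-1)^{\partial a}T_\eta F=(\mathrm{id}\otimes R)\Big(Z(F)(a\otimes s)+q\big([F,a]\otimes s\big)\Big)(1\otimes\zeta).$$
Since $Z(F)$ is self-adjoint, the cycle conditions put the expression in large parentheses in $K\otimes S$. The right-hand side therefore lies in $K\otimes H=\mathcal K(E,E\otimes H)$. The other connection condition follows by taking adjoints.

We have shown that
$$J_{\widehat{\mathcal G}}J_{\mathcal G}(x)\otimes_{D_B}\mathfrak b_B=\mathfrak b_A\otimes_Ax.$$
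Applying $-\otimes_B\mathfrak a_B$ gives the formula of the theorem.

**Bijectivity.** By §4, the formula shows that $J_{\widehat{\mathcal G}}J_{\mathcal G}$ is bijective. The algebra $A\rtimes\mathcal G$ is σ-unital, so the same result for $\widehat{\mathcal G}$ shows that $J_{\mathcal G}J_{\widehat{\mathcal G}}$ is injective on $KK_{\widehat{\mathcal G}}(A\rtimes\mathcal G,B\rtimes\mathcal G)$. The map $J_{\widehat{\mathcal G}}$ on this group is thus both surjective and injective. Hence $J_{\mathcal G}$ is bijective. ∎

## 6. Compatibility with products

We prove part 3, which was not needed above. The assertion about homomorphisms is immediate from Lemma 1(a).

Let $(E,F)$, with $E=E_1\otimes_CE_2$, represent the product of an $(A,C)$-cycle $(E_1,F_1)$ and a $(C,B)$-cycle $(E_2,F_2)$. By (9), $(E\oplus E_2,F\oplus F_2)$ is a $(\Lambda(E_1),B)$-cycle. By Proposition 2 and Lemma 1(c), its descent is a $(\Lambda(E_1\rtimes\mathcal G),B\rtimes\mathcal G)$-cycle.

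The action of the corner $E_1\rtimes\mathcal G$ gives an equivariant isometry of bimodules
$$(E_1\rtimes\mathcal G)\otimes_{C\rtimes\mathcal G}(E_2\rtimes\mathcal G)\to E\rtimes\mathcal G,$$
$$\theta(y)\pi(\xi_1)\otimes\pi(\xi_2)\theta(y')\mapsto\theta(y)\pi(\xi_1\otimes\xi_2)\theta(y').$$
It has dense range, so it is unitary, and it carries $\pi(F_1)\otimes1$ to $\pi(F_1\otimes1)$. The commutator condition for the descended cycle says precisely that $\pi(F)$ is a connection for $\pi(F_2)$.

It remains to check (11). By Cohen's factorization theorem, any $c\in A\rtimes\mathcal G$ can be written $c=c'\pi(a)$ with $c'\in A\rtimes\mathcal G$ and $a\in A$. Then
$$c\,[\pi(F_1\otimes1),\pi(F)]\,c^*=c'\,\pi\big(a[F_1\otimes1,F]a^*\big)\,c'^*.$$
This is positive modulo $\mathcal K(E)\rtimes\mathcal G$, by (11) for $F$ and the inclusion $c'\pi(\mathcal K(E))\subset\mathcal K(E)\rtimes\mathcal G$. So the descent of $(E,F)$ represents the product of the descents. ∎

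## References

- [AKK] Y. Arano, K. Kitamura, Y. Kubota, *Tensor category equivariant KK-theory*, arXiv:2305.07255.
- [BC] S. Baaj, J. Crespo, *Équivalence monoïdale de groupes quantiques et K-théorie bivariante*, Bull. Soc. Math. France 145 (2017); arXiv:1507.06808.
- [BS1] S. Baaj, G. Skandalis, *C\*-algèbres de Hopf et théorie de Kasparov équivariante*, K-Theory 2 (1989), 683–721.
- [BS2] S. Baaj, G. Skandalis, *Unitaires multiplicatifs et dualité pour les produits croisés de C\*-algèbres*, Ann. Sci. École Norm. Sup. 26 (1993), 425–488.
- [C] J. Crespo, *Actions of measured quantum groupoids on a finite basis*, Illinois J. Math. 62 (2018); arXiv:1706.08292.
- [Cr] J. Crespo, *Measured quantum groupoids on a finite basis and equivariant Kasparov theory*, arXiv:1706.08516.
- [CS] A. Connes, G. Skandalis, *The longitudinal index theorem for foliations*, Publ. Res. Inst. Math. Sci. 20 (1984), 1139–1183.
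- [DC] K. De Commer, *Galois coactions for algebraic and locally compact quantum groups*, Ph.D. thesis, KU Leuven, 2009.
- [Ka] G. Kasparov, *Equivariant KK-theory and the Novikov conjecture*, Invent. Math. 91 (1988), 147–201.
- [Me] R. Meyer, *Equivariant Kasparov theory and generalized homomorphisms*, K-Theory 21 (2000), 201–228.
- [MR] A. Masters, A. Rennie, *Conformal transformations and equivariance in unbounded KK-theory*, arXiv:2412.17220.
- [Po] R. Popescu, *Coactions of Hopf-C\*-algebras and equivariant E-theory*, arXiv:math/0410023.
- [Sk] G. Skandalis, *Some remarks on Kasparov theory*, J. Funct. Anal. 56 (1984), 337–347.
- [Ve] R. Vergnioux, *KK-théorie équivariante et opérateur de Julg–Valette pour les groupes quantiques*, Ph.D. thesis, Université Paris 7, 2002.
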